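\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ce}{c^{\Psi}_{\rm EHZ}}

\begin{document}

\title{A short proof of the Brunn--Minkowski type inequality for extended
symplectic capacities of convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the Brunn--Minkowski type inequality of Jin and Lu
for the extended Ekeland--Hofer--Zehnder capacity, for all convex bodies, all
symplectic matrices and all $p\ge1$. We maximize action among paths of given length
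and use the Hahn--Banach theorem to place a maximizer inside the body, where it is
automatically a characteristic. We also determine the case of equality for every
$p\ge1$, and thereby correct the previously stated sufficient condition.
\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sec:1}

We work in $\R^{2n}$ with the Euclidean inner product $\langle\cdot,\cdot\rangle$,
the complex structure
$$
J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix}
$$
and the symplectic form $\omega_0(v,w)=\langle Jv,w\rangle$. A \textsf{convex body}
is a compact convex set $D$ with ${\rm Int}(D)\neq\emptyset$, and
$h_D(v)=\max_{w\in D}\langle v,w\rangle$ is its support function. No smoothness or
strict convexity is assumed. If $p\ge1$ and $0$ is an interior point of the convex
bodies $D$ and $K$, Firey's \textsf{$p$-sum} $D+_pK$ (\cite{Fi62}) is the convex body
determined by
$$
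h_{D+_pK}=(h_D^p+h_K^p)^{1/p}.
$$

Artstein-Avidan and Ostrover \cite{AAO08} discovered that the $p/2$-th power of the
Ekeland--Hofer--Zehnder capacity is superadditive under $p$-sums. Jin and Lu
\cite{JL19} attached to each $\Psi\in{\rm Sp}(2n,\R)$ an extended capacity $\ce$, in
which closed orbits are replaced by paths with $x(1)=\Psi x(0)$, and in
\cite[Theorem~1.1]{JL23} they carried the inequality over to $\ce$. The next two
subsections state the theorem and describe a shorter way to it.

\subsection{The inequality and its case of equality}

A $\ce$-carrier for $D$ is a generalized $\Psi$-characteristic of least action on
$\partial D$; see Section~\ref{sec:2}.

\begin{theorem}\label{th:main}
Let $\Psi\in{\rm Sp}(2n,\R)$ and $p\ge1$, and let $D,K\subset\R^{2n}$ be convex bodies
with $0\in{\rm Int}(D)\cap{\rm Int}(K)$. Then
\begin{equation}\label{e:BM}
\ce(D+_pK)^{p/2}\ge \ce(D)^{p/2}+\ce(K)^{p/2}.
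\end{equation}
Equality holds if and only if there are $\ce$-carriers $\gamma_D$ for $D$ and
$\gamma_K$ for $K$ such that
\begin{equation}\label{e:hom}
\gamma_D=\alpha\gamma_K+b\quad\text{with }\alpha>0\text{ and }
b\in{\rm Ker}(\Psi-I_{2n}),
\end{equation}
and such that, in the case $p>1$,
\begin{equation}\label{e:extra}
t\mapsto\omega_0(\gamma_K(t),b)\quad\text{is constant}.
\end{equation}
\end{theorem}

\begin{remark}\label{rm:compare}
Theorem~1.1 of \cite{JL23} (we refer to the arXiv version) asserts (\ref{e:BM}) and
two statements about equality, both with $\alpha\ne0$ in place of $\alpha>0$.
\begin{description}
\item[(i)] It says that (\ref{e:hom}) is necessary for equality when $p>1$.
Theorem~\ref{th:main} contains this and extends it to $p=1$.
\item[(ii)] It says that (\ref{e:hom}) is sufficient for equality. Read literally,
this is false already for $n=1$ and $\Psi=I_2$: Example~\ref{ex} shows that neither
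$\alpha>0$ nor (\ref{e:extra}) can be dropped. The argument in \cite{JL23} tacitly
takes $\alpha>0$ and both carriers parametrized proportionally to action. With this
reading the assertion is true, and it is Corollary~\ref{cor} below.
\end{description}
\end{remark}

\subsection{The method and earlier work}

As in \cite{AAO08,JL23}, the inequality comes from a variational description of the
capacity in which $h_D$ enters additively. The work lies in establishing that
description. Both papers follow Clarke's dual action principle \cite{Cl79,Cl82}: they
minimize $\int h_D(-J\dot x)^p\,dt$ in $W^{1,p}$ for $p>1$, invert the Euler equation
by a Legendre transform, and reach $p=1$ by a limit. For general convex bodies,
\cite{JL23} also needs a nonsmooth multiplier rule, conservation of energy for
Hamiltonian inclusions, and a reparametrization lemma for characteristics.

We use none of these tools. We work only with the length
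$L_D(x)=\int h_D(-J\dot x)\,dt$ and exploit its sublinearity. The first variation at
a maximizer of action$/$length$^2$ says that a certain linear functional is dominated
by $L_D$. By the Hahn--Banach theorem, this says that a translate of the suitably
scaled maximizer lies in $D$. A nonconstant path in $D$ whose length is twice its
action is a characteristic, and nothing more is needed.

The resulting isoperimetric inequality (Proposition~\ref{prop:iso}) is a known form of
Clarke's principle, and only its direct proof is offered as new. It is essentially
the case $p_2=1$ of \cite[Proposition~2.1]{AAO08} and \cite[Proposition~3.2]{JL23}.
For $\Psi=I_{2n}$ it is also recorded, by reference to the usual dual functionals, in
\cite[Section~2.1]{AK18} and \cite[Section~2]{HK25}. Closest to our Step~1 is the
formula of Abbondandolo and Majer \cite{AM15}, which expresses the capacity through
the largest action of a loop with velocity in the polar body. The link between length
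and covering by translates used in Step~3 is akin to the approach of D.~and
K.~Bezdek \cite{BB09} to billiards.

\medskip
\noindent{\bf Organization of the paper}. Section~\ref{sec:2} fixes the definitions.
Theorem~\ref{th:main} is proved in Section~\ref{sec:3.1}, and the claims of
Remark~\ref{rm:compare}(ii) in Section~\ref{sec:3.2}.

\section{The extended capacities and their carriers}\label{sec:2}

Fix $\Psi\in{\rm Sp}(2n,\R)$ and put $E={\rm Ker}(\Psi-I_{2n})$. Let $D$ be a convex
body with $0\in{\rm Int}(D)$.

\begin{definition}[\cite{JL19}]
Consider the smooth functions $H\ge0$ on ${\rm Int}(D)$ which vanish near some point
of $E$, equal $\max H$ off a compact subset, and admit no nonconstant solution of
$\dot x=J\nabla H(x)$, $x(T)=\Psi x(0)$ with $0<T\le1$. The supremum of $\max H$ over
these functions is the \textsf{extended capacity} $\ce(D)$.
\end{definition}

This is the Hofer--Zehnder version; by \cite{JL19} the Ekeland--Hofer version has the
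same value on convex bodies. The normal cone of $D$ at $w\in D$ is
$$
N_D(w)=\{v\in\R^{2n}\mid\langle v,w\rangle=h_D(v)\}.
$$
It is $\{0\}$ when $w\in{\rm Int}(D)$.

\begin{definition}[\cite{JL19}]
The \textsf{action} of an absolutely continuous path $x:[0,1]\to\R^{2n}$ is
$$
A(x)=\frac12\int_0^1\langle-J\dot x,x\rangle\,dt.
$$
A \textsf{generalized $\Psi$-characteristic} on $\partial D$ is a nonconstant
absolutely continuous path $z:[0,1]\to\partial D$ with $z(1)=\Psi z(0)$ and
$-J\dot z(t)\in N_D(z(t))$ a.e. It is a \textsf{$\ce$-carrier} for $D$ if
$A(z)=\ce(D)$.
\end{definition}

Allowing other time intervals $[0,T]$ changes nothing, since time can be rescaled.

\begin{theorem}[\cite{JL19}; quoted as {\cite[Theorem~2.6]{JL23}}]\label{th:rep}
$\ce(D)$ is the least positive action of a generalized $\Psi$-characteristic on
$\partial D$.
\end{theorem}

We use Theorem~\ref{th:rep} only to identify the least action with the capacity; for
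$\Psi=I_{2n}$ it serves as the definition in \cite{AAO08}. No part of its proof is
used, and the existence of a characteristic of least action is proved again below.

\section{Proofs of Theorem~\ref{th:main} and its complements}\label{sec:3}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:3.1}

Let $\cP$ be the vector space of absolutely continuous paths $[0,1]\to\R^{2n}$, and let
$$
\cP_\Psi=\{x\in\cP\mid x(1)=\Psi x(0)\}.
$$
We identify vectors with constant paths, so that $E\subset\cP_\Psi$. For $x,y\in\cP$ put
$$
Q(y,x)=\int_0^1\langle-J\dot y,x\rangle\,dt,\qquad
L_D(x)=\int_0^1h_D(-J\dot x)\,dt.
$$
Then $Q(x,x)=2A(x)$. Since $\Psi$ preserves $\omega_0$, integration by parts shows that
$Q$ is symmetric on $\cP_\Psi$. In particular, for $x\in\cP_\Psi$ and $b\in E$,
\begin{equation}\label{e:transl}
Q(x,b)=Q(b,x)=0,\qquad A(x+b)=A(x),\qquad L_D(x+b)=L_D(x).
\end{equation}
The functional $L_D$ is sublinear on $\cP$. As $h_D(v)\ge\rho|v|$ for some $\rho>0$,
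it is positive on nonconstant paths.

The theorem will follow from an isoperimetric inequality.

\begin{proposition}\label{prop:iso}
Every nonconstant $x\in\cP_\Psi$ satisfies
\begin{equation}\label{e:iso}
4\,\ce(D)\,A(x)\le L_D(x)^2,
\end{equation}
with equality if and only if $\alpha x+b$ is a $\ce$-carrier for $D$ for some
$\alpha>0$ and $b\in E$.
\end{proposition}

Its proof rests on the following test for characteristics.

\begin{lemma}\label{lem}
A nonconstant $z\in\cP_\Psi$ is a generalized $\Psi$-characteristic on $\partial D$ if
and only if $z([0,1])\subset D$ and $L_D(z)=2A(z)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem}]
For a path in $D$ we have $\langle-J\dot z,z\rangle\le h_D(-J\dot z)$. Hence
$L_D(z)=2A(z)$ exactly when $-J\dot z\in N_D(z)$ a.e. It remains to see that such a
path meets no point $w\in{\rm Int}(D)$. Near each time in the closed set $z^{-1}(w)$
the normal cone is $\{0\}$, so $\dot z=0$ a.e.\ there. Thus $z^{-1}(w)$ is also open,
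and it is empty because $z$ is nonconstant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
Write $L=L_D$, and let $\mu$ be the supremum of $A/L^2$ over the nonconstant paths in
$\cP_\Psi$. The loop $t\mapsto e^{2\pi tJ}v-v$, $v\ne0$, belongs to $\cP_\Psi$ and has
positive action, so $\mu>0$.

\medskip
\noindent{\bf Step 1}.\quad{\it The supremum is attained.}
Take $x_k\in\cP_\Psi$ with $L(x_k)=1$ and $A(x_k)\to\mu$. Reparametrize $x_k$ by its
arc length $\int_0^th_D(-J\dot x_k)$. This preserves the endpoints and the action,
which is a line integral, and it gives
\begin{equation}\label{e:lip}
h_D\bigl(-J(x_k(t)-x_k(s))\bigr)\le t-s\qquad(0\le s\le t\le1).
\end{equation}
So the $x_k$ are $\rho^{-1}$-Lipschitz. By (\ref{e:transl}) we may assume
$x_k(0)\in E^\perp$. The map $\Psi-I_{2n}$ is injective on $E^\perp$ and sends $x_k(0)$
to $x_k(1)-x_k(0)$, so the points $x_k(0)$ are bounded. By the Arzel\`a--Ascoli theorem
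a subsequence converges uniformly to some $x\in\cP_\Psi$. This path also satisfies
(\ref{e:lip}), so $L(x)\le1$, and
$$
|A(x_k)-A(x)|=\tfrac12|Q(x_k+x,x_k-x)|\le\rho^{-1}\|x_k-x\|_\infty\to0.
$$
Hence $\mu=A(x)<\infty$, and $x$ is a maximizer of $A/L^2$.

\medskip
\noindent{\bf Step 2}.\quad{\it Let $x$ be any maximizer, multiplied by a positive
number so that $L(x)=2A(x)$. Then $A(x)=1/(4\mu)$ and}
\begin{equation}\label{e:dom}
Q(y,x)\le L(y)\qquad\forall y\in\cP_\Psi.
\end{equation}
Indeed, $A(x)=\mu L(x)^2$ gives $2\mu L(x)=1$ and $A(x)=1/(4\mu)$. For
$\varepsilon>0$, the definition of $\mu$ and the sublinearity of $L$ yield
\begin{align*}
A(x)+\varepsilon Q(y,x)+\varepsilon^2A(y)=A(x+\varepsilon y)
&\le\mu\bigl(L(x)+\varepsilon L(y)\bigr)^2\\
&=A(x)+\varepsilon L(y)+\varepsilon^2\mu L(y)^2.
\end{align*}
Cancel $A(x)$, divide by $\varepsilon$ and let $\varepsilon\to0$.

\medskip
\noindent{\bf Step 3}.\quad{\it For $x$ as in Step~2 there is $b\in E$ such that $x+b$
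is a generalized $\Psi$-characteristic on $\partial D$.}
By (\ref{e:dom}) and the Hahn--Banach theorem, the restriction of $Q(\cdot,x)$ to
$\cP_\Psi$ extends to a linear functional $F\le L$ on $\cP$. The difference
$F-Q(\cdot,x)$ vanishes on the kernel of $y\mapsto y(1)-\Psi y(0)$. So there is
$b\in\R^{2n}$ with
$$
F(y)=Q(y,x)-\omega_0\bigl(y(1)-\Psi y(0),b\bigr)\qquad\forall y\in\cP.
$$
For a constant path $w$ we have $\pm F(w)\le L(\pm w)=0$, whence
$$
\omega_0(\Psi w,b)=\omega_0(w,b)=\omega_0(\Psi w,\Psi b)\qquad\forall w\in\R^{2n}.
$$
Therefore $b\in E$, and $F(y)=Q(y,x)-\omega_0(y(1)-y(0),b)=Q(y,x+b)$.

Now apply $F\le L$ to a path $y$ with $\dot y=Jv$ on $[s,t]$ and $\dot y=0$ elsewhere:
$$
\int_s^t\langle v,x(\tau)+b\rangle\,d\tau\le(t-s)h_D(v).
$$
By continuity $\langle v,x(\tau)+b\rangle\le h_D(v)$ for all $v$ and $\tau$; that is,
$x+b$ lies in $D$. Since $L(x+b)=2A(x+b)$ by (\ref{e:transl}), Lemma~\ref{lem} applies.

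\medskip
\noindent{\bf Step 4}.\quad{\it Conclusion.}
By Lemma~\ref{lem}, every generalized $\Psi$-characteristic $z$ on $\partial D$ satisfies
$$
0<A(z)\le\mu L(z)^2=4\mu A(z)^2.
$$
So $A(z)\ge1/(4\mu)$, with equality exactly when $z$ is a maximizer. By Steps~1--3 this
value is attained, and so $\ce(D)=1/(4\mu)$ by Theorem~\ref{th:rep}. This proves
(\ref{e:iso}), and shows that carriers are maximizers. The ratio $A/L^2$ is invariant
under $x\mapsto\alpha x+b$ for $\alpha>0$ and $b\in E$, and by Steps~2 and~3 such a map
takes any given maximizer to a carrier. The statement on equality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $M=D+_pK$, write $c=\ce$, and let $\|\cdot\|_p$ be the $\ell^p$-norm on $\R^2$.
For $x\in\cP_\Psi$ with $A(x)>0$ set $f=(h_D(-J\dot x),h_K(-J\dot x))$. The triangle
inequality and Proposition~\ref{prop:iso} give
\begin{equation}\label{e:chain}
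L_M(x)=\int_0^1\|f\|_p\,dt\ \ge\ \bigl\|(L_D(x),L_K(x))\bigr\|_p
\ \ge\ 2\sqrt{A(x)}\,\bigl(c(D)^{p/2}+c(K)^{p/2}\bigr)^{1/p}.
\end{equation}
Also $L_M(x)\ge2\sqrt{A(x)c(M)}$, with equality when $x$ is a carrier for $M$. Taking
such a carrier in (\ref{e:chain}) proves (\ref{e:BM}). These two facts show further that
equality holds in (\ref{e:BM}) if and only if some $x$ makes both inequalities in
(\ref{e:chain}) equalities.

By Proposition~\ref{prop:iso}, the second one is an equality exactly when $x$ can be
turned into a carrier for $D$, and also into a carrier for $K$, by positive dilations
and translations in $E$. These operations do not affect equality in (\ref{e:chain}).
So we need only consider $x=\gamma_K$, where $\gamma_K$ and $\gamma_D$ are carriers
satisfying (\ref{e:hom}).

If $p=1$, the first inequality is always an equality, and we are done. If $p>1$, the
norm $\|\cdot\|_p$ is strictly convex, so the first inequality is an equality exactly
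when $f(t)$ is a nonnegative multiple of $\int_0^1f$ for a.e.\ $t$. The vector
$u=-J\dot\gamma_K$ lies in both $N_K(\gamma_K)$ and $N_D(\gamma_D)$ a.e., and hence
\begin{equation}\label{e:speed}
h_D(u)=\langle u,\alpha\gamma_K+b\rangle=\alpha h_K(u)+\langle u,b\rangle,\qquad
\int_0^1\langle u,b\rangle\,dt=Q(\gamma_K,b)=0.
\end{equation}
Thus $f=h_K(u)\,(\alpha,1)+(\langle u,b\rangle,0)$ and
$\int_0^1f=L_K(\gamma_K)\,(\alpha,1)$. The condition is therefore
$\langle u,b\rangle=0$ a.e. As
$\langle u,b\rangle=-\frac{d}{dt}\omega_0(\gamma_K,b)$, this is (\ref{e:extra}).
\end{proof}

\subsection{Complements on the case of equality}\label{sec:3.2}

A carrier $\gamma$ for $D$ is parametrized \textsf{proportionally to action} if
$\langle-J\dot\gamma,\gamma\rangle=h_D(-J\dot\gamma)$ is a.e.\ constant.

\begin{corollary}\label{cor}
Let $\gamma_D$ and $\gamma_K$ be carriers satisfying (\ref{e:hom}). If $b=0$, or if both
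are parametrized proportionally to action, then equality holds in (\ref{e:BM}) for every
$p\ge1$.
\end{corollary}

\begin{proof}
For $b=0$ condition (\ref{e:extra}) is trivial. In the other case (\ref{e:speed}) shows
that $\langle u,b\rangle$ is a.e.\ constant and has integral zero, which again gives
(\ref{e:extra}).
\end{proof}

\begin{example}\label{ex}
Take $n=1$ and $\Psi=I_2$. The carriers of a convex body run once counterclockwise
around its boundary, and the capacity is the area $|\cdot|$. If $|D|=|K|$, equality in
(\ref{e:BM}) means that $|D+_pK|=2^{2/p}|K|$.
\begin{description}
\item[(i)] {\it Negative $\alpha$ cannot be allowed.} Let $K$ be a triangle with
$0\in{\rm Int}(K)$, and let $D=-K$. If $\gamma_K$ is a carrier for $K$, then $-\gamma_K$
is a carrier for $D$. The hexagon $D+K$ has area $6|K|$, and
$D+_pK\supset2^{1/p-1}(D+K)$ by the power mean inequality. So
$|D+_pK|\ge\frac32\cdot2^{2/p}|K|$, and (\ref{e:BM}) is strict for every $p\ge1$.

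\item[(ii)] {\it Condition (\ref{e:extra}) cannot be dropped.} Let $p>1$, and let $D$ and
$K$ be the closed unit discs centered at $a$ and $-a$, where $0<|a|<1$. Then
(\ref{e:hom}) holds with $\alpha=1$ and $b=2a$. For $|v|=1$,
$$
h_{D+_pK}(v)^p=(1+\langle a,v\rangle)^p+(1-\langle a,v\rangle)^p\ge2,
$$
with strict inequality unless $v\perp a$. So $D+_pK$ properly contains the closed disc
of radius $2^{1/p}$ about the origin, and (\ref{e:BM}) is strict.
\end{description}
\end{example}

\end{document}
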